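\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\db}{\bar\partial}
\newcommand{\Lip}{\operatorname{Lip}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\keywords{Projective free rings, Hermite rings, corona theorem, Riemann surfaces, maximal ideal space, \v{C}ech cohomology, Lipschitz algebras}
\subjclass[2020]{Primary 46J15; Secondary 30H80, 46J10, 13C10.}

\title[The corona theorem and projective modules]{The corona theorem and projective modules over algebras of bounded holomorphic functions}
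\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every nonempty compact metric space $K$, a Riemann surface $X$ satisfying the corona theorem is constructed such that $H^\infty(X)$ and $C(K)$ have the same finitely generated projective modules of each rank. The maximal ideal space of $H^\infty(X)$ has dimension $\max\{2,\dim K\}$ and, in degrees at least $2$, the \v{C}ech cohomology of $K$. Thus the corona theorem implies neither projective freeness nor Hermiteness, and two conjectures of Brudnyi and Sasane are false. The corona theorem does not imply projective freeness even for plane domains. The example is a punctured disc with a sequence of holes whose relative radii are $p$-summable for all $p>2$. This is sharp: square summability is shown to imply projective freeness.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with finitely generated projective modules over the Banach algebra $H^\infty(X)$ of bounded holomorphic functions on a connected Riemann surface $X$. A commutative unital ring is called \emph{projective free} when all such modules over it are free, and \emph{Hermite} when the stably free ones are free. The second property says that any unimodular row is a row of an invertible matrix.

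For a commutative unital complex Banach algebra $B$, both properties depend only on the maximal ideal space $M(B)$. Indeed, by the Novodvorskii--Taylor theorem \cite{Nov}, \cite[\S7.5]{Tay}, the Gelfand transform induces a bijection between isomorphism classes of finitely generated projective $B$-modules and of complex vector bundles over $M(B)$. The basic question about $M(H^\infty(X))$ is whether the point evaluations are dense in it; if they are, $X$ is said to satisfy the \emph{corona theorem}.

The unit disc $\mD$ satisfies the corona theorem \cite{Car}. Su\'arez \cite{Sua} proved that $M(H^\infty(\mD))$ has covering dimension $2$ and trivial second \v{C}ech cohomology, so that $H^\infty(\mD)$ is projective free \cite{BS09}. Brudnyi \cite{Bru} obtained the same conclusions for unbranched coverings of bordered surfaces and for a class of plane domains introduced by Behrens \cite{Beh}. Surfaces with maximal ideal spaces of large dimension appear in \cite{Lar} and \cite[Remark~6.5]{BS}, but the corona theorem fails for them. On this evidence, Brudnyi and Sasane \cite[Conjectures~6.3 and 6.4]{BS} proposed the following for all $X$ whose points are separated by $H^\infty(X)$.
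\begin{itemize}
\item[(A)] The closure of $X$ in $M(H^\infty(X))$ has dimension $2$ and trivial second integral \v{C}ech cohomology.
\item[(B)] If $X$ satisfies the corona theorem, then $H^\infty(X)$ is projective free.
\end{itemize}

Our main result shows that, on the contrary, the dimension, the higher cohomology and the projective modules can be prescribed while the corona theorem remains valid. This can be done within a class of surfaces that is well behaved in other respects. A surface with Green function $G$ is a \emph{regular Parreau--Widom surface} if the sets $\{G\ge t\}$, $t>0$, are compact and $\int_0^\infty b_1(\{G>t\})\,dt<\infty$, where $b_1$ is the first Betti number. On such a surface every flat unitary bundle has nonzero bounded holomorphic sections \cite{Wid}.

\begin{theorem}\label{main}
Let $K$ be a nonempty compact metric space. There is a connected regular Parreau--Widom surface $X$ such that $M:=M(H^\infty(X))$ has the following properties.
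\begin{enumerate}
\item $H^\infty(X)$ separates the points of $X$, and $X$ is open and dense in $M$.
\item $K$ embeds in $M\setminus X$ in such a way that restriction maps $H^\infty(X)$ onto the algebra $\Lip(K)$ of Lipschitz functions.
\item $\dim M=\max\{2,\dim K\}$, and the restriction $H^n(M,\mZ)\to H^n(K,\mZ)$ is an isomorphism for all $n\ge2$.
\item For each $r\ge1$, the correspondence $P\mapsto C(K)\otimes_{H^\infty(X)}P$ is a bijection between isomorphism classes of finitely generated projective modules of rank $r$ over $H^\infty(X)$ and over $C(K)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $B$ be a separable commutative unital complex Banach algebra without nontrivial idempotents. There is a Riemann surface $X$ satisfying the corona theorem such that the semirings of isomorphism classes of finitely generated projective modules over $B$ and over $H^\infty(X)$ are isomorphic.
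\end{corollary}

In particular, (A) and (B) are false. Under the corona theorem, $H^\infty(X)$ may fail to be Hermite, may have infinite stable rank, and may have any countable abelian group as its Picard group.

Our second result shows that (B) fails already in the plane, and locates the point at which projective freeness is lost. For $p>0$, we call
\[
\Omega=\mD\setminus\Bigl(\{0\}\cup\bigcup_j\Delta_j\Bigr)
\]
a \emph{$\mathscr B_p$-domain} if the $\Delta_j$ are closed discs lying in the interiors of concentric, pairwise disjoint closed discs $D_j\subset\mD\setminus\{0\}$ which converge to $0$, and
\[
\sum_j(\operatorname{rad}\Delta_j/\operatorname{rad}D_j)^p<\infty .
\]
For $p=1$ the corona theorem holds \cite{Beh} and $H^\infty(\Omega)$ is projective free \cite[Corollary~1.2]{Bru}.

\begin{theorem}\label{plane}
\begin{enumerate}
\item There is a domain $\Omega$ which is a $\mathscr B_p$-domain for every $p>2$ and satisfies the corona theorem, but for which $H^\infty(\Omega)$ has a nonfree projective module of rank one.
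\item For every $\mathscr B_2$-domain $\Omega$, the algebra $H^\infty(\Omega)$ is projective free.
\end{enumerate}
\end{theorem}

The idea behind Theorem~\ref{main} is as follows. In a metric graph, replace each edge of length $\ell$ by a copy of $\mD$ attached at the points $0$ and $\ell$. By the Schwarz lemma, the bounded holomorphic functions on the resulting singular curve restrict to the vertices precisely as the bounded Lipschitz functions. These are closed under conjugation, so the B\'ezout equation can be solved on the vertices, and Carleson's theorem then solves it on the discs. We take a graph with boundary $K$ and smooth the singular points.

Several ingredients come from earlier work. The graph is a version of the hyperbolic filling of Bourdon and Pajot \cite{BP}. Quotients of uniform algebras were studied abstractly by Varopoulos \cite{Var}, among others. Assembling a surface from weakly interacting pieces goes back to Behrens \cite{Beh} and Gamelin \cite{Gam}, and we use functions with one pole as Hayashi does \cite{Hay}. In the plane we match Laurent coefficients in the manner of Vitushkin \cite{Vit}, and use a variant of H\'elein's moving frame argument \cite{Hel}.

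The surface is constructed in \S2, and the corona theorem for it is proved in \S3. In \S4 we describe its maximal ideal space and complete the proof of Theorem~\ref{main}. Examples are given in \S5, and Theorem~\ref{plane} is proved in \S6. Two auxiliary lemmas are placed in the Appendix.

Throughout, $\|\cdot\|_Y$, or simply $\|\cdot\|$, is the supremum norm, $|\cdot|$ is the Euclidean or operator norm, and $f\cdot h=\sum f_ih_i$. Cohomology is \v{C}ech cohomology with integer coefficients.

\section{Riemann surfaces associated with metric spaces}

\subsection{The graph}
Let $(K,d)$ be a nonempty compact metric space. We may assume that its diameter is at most $1$. For $n\ge0$ choose a maximal set $K_n\subset K$ with mutual distances greater than $2^{-n}$; thus $K_0$ is a point. Put
\[
V=\{(x,2^{-n}): n\ge0,\ x\in K_n\}\subset K\times[0,1],
\]
with the metric $\rho((x,s),(y,t))=d(x,y)+|s-t|$. The closure of $V$ is $V\cup K$, where $K$ is identified with $K\times\{0\}$. Join $e^-=(x,2^{-n})$ to $e^+=(y,2^{-n-1})$ by an edge $e$ of length $\ell_e=2^{-n-3}$ whenever $d(x,y)\le2^{2-n}$. Let $E$ be the set of edges and $d_v$ the degree of the vertex $v$. Every $y\in K_{n+1}$ has a ``parent'' in $K_n$ within distance $2^{-n}$. Hence the graph is connected; it is also infinite and locally finite. Limits over $e$ or $v$ are taken as these leave every finite set.

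\begin{lemma}\label{graph}
A function $a:V\to\mC$ is Lipschitz if and only if $\sup_e|a(e^+)-a(e^-)|/\ell_e<\infty$.
\end{lemma}

\begin{proof}
Necessity follows from $\rho(e^-,e^+)\le36\ell_e$. Let $v=(x,2^{-n})$ and $w=(y,2^{-m})$ be distinct vertices, $n\le m$. Then $\rho(v,w)\ge2^{-n-1}$. If $k\le n$ is the largest integer with $d(x,y)\le2^{-k}$, then $k\ge0$ and $2^{-k}\le2\rho(v,w)$. The successive parents $x_j,y_j\in K_j$ of $x,y$ are within $2^{1-j}$ of $x,y$. For $k=0$ we have $x_0=y_0$. For $k\ge1$ we have $d(x_{k-1},y_k)\le7\cdot2^{-k}$, so the corresponding vertices are adjacent. In either case $v$ and $w$ are joined by a path of length at most $2\sum_{j\ge k-1}2^{-j-3}\le2\rho(v,w)$. This gives sufficiency.
\end{proof}

A \emph{flag} is a pair $\alpha=(e,v)$, where $v$ is an endpoint of $e$. In a formula involving $\alpha$, the letters $e,v$ denote its entries. Put $p_\alpha=0$ if $v=e^-$, and $p_\alpha=\ell_e$ if $v=e^+$. Let
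\[
A=\{g=(g_e)\in H^\infty(\mD\times E): g_e(p_\alpha)\text{ depends only on }v\},
\]
and write $g(v)=g_e(p_\alpha)$. By the Schwarz lemma and Lemma~\ref{graph}, the function $v\mapsto g(v)$ is Lipschitz. Conversely, every $a\in\Lip(V)$ arises from the element $La\in A$ given by
\[
(La)_e(z)=a(e^-)+z\,\frac{a(e^+)-a(e^-)}{\ell_e}.
\]

\subsection{The surface}
Put $r_v=\frac18\min_{e\ni v}\ell_e$, so that $r_v\le1/64$ and $r_v\to0$. In the copy of $\mD$ indexed by $e$, consider the two discs $B_\alpha=\{|z-p_\alpha|<3r_v\}$, whose closures are disjoint, and the sets
\[
U_e=\mD\setminus\bigcup_{\alpha=(e,v)}\{|z-p_\alpha|\le r_v\},\qquad R_\alpha=U_e\cap B_\alpha .
\]
There is a constant $C_e\ge1$ with the following property. Given $h_\alpha\in H^\infty(R_\alpha)$ for the two flags of $e$, there are $u_e\in H^\infty(U_e)$ and $k_\alpha\in H^\infty(B_\alpha)$ such that
\begin{equation}\label{local}
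u_e-k_\alpha=h_\alpha\ \text{on }R_\alpha,\quad k_\alpha(p_\alpha)=0,\quad
\|u_e\|+\sum_\alpha\|k_\alpha\|\le C_e\sum_\alpha\|h_\alpha\|.
\end{equation}
Namely, $u_e$ is the sum of the principal parts of the two Laurent series and of the affine function which makes both $k_\alpha(p_\alpha)$ vanish. Note that $u_e$ is holomorphic across the unit circle.

Put $C_v=\sum_{e\ni v}C_e$ and $n_e=1+d_{e^-}+d_{e^+}$. As the graph is locally finite, we can choose $\tau_v\in(0,1)$ so small that
\begin{equation}\label{small}
\sum_v d_vC_v\tau_v\le\frac12,\qquad \sum_e n_e(\lambda_{e^-}+\lambda_{e^+})<\infty,
\end{equation}
where $\lambda_v=\log(2/r_v)/\log(2/(\tau_vr_v))$. Assign distinct points $c_\alpha\in3\mZ$ to the flags at $v$, and set
\[
W_v=\hC\setminus\bigcup_{\alpha=(e,v)}\{|s-c_\alpha|\le\tau_v/3\},\qquad
z_\alpha(s)=p_\alpha+\frac{\tau_vr_v}{s-c_\alpha}.
\]
Then $z_\alpha$ maps $W_v$ into $B_\alpha$, and the annulus $\{\tau_v/3<|s-c_\alpha|<\tau_v\}$ onto $R_\alpha$. We identify these two annuli for each flag. The graph of each identification is closed in $W_v\times U_e$, so the result is a connected Riemann surface $X$. It is covered by the open sets $U_e$ and $W_v$, which we call \emph{pieces}. Distinct pieces meet only in the annuli $R_\alpha$, whose closures in $X$ are compact and pairwise disjoint. The point $s=\infty$ of $W_v$ is denoted by $\infty_v$.

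If $\alpha\ne\beta$ are flags at $v$, then $|z_\beta-p_\beta|\le\tau_vr_v$ on $R_\alpha$. Hence
\begin{equation}\label{weak}
\|k\circ z_\beta\|_{R_\alpha}\le\tau_v\|k\|\qquad\text{for }k\in H^\infty(B_\beta)\text{ with }k(p_\beta)=0.
\end{equation}

\begin{lemma}\label{cousin}
Let $h_\alpha\in H^\infty(R_\alpha)$ satisfy $\|h\|_*:=\sum_\alpha C_e\|h_\alpha\|<\infty$. Then there are $u_e\in H^\infty(U_e)$ and $u_v\in H^\infty(W_v)$ such that $u_e-u_v=h_\alpha$ on every $R_\alpha$ and
$\sum_e\|u_e\|+\sum_v\|u_v\|\le2\|h\|_*$.
\end{lemma}

\begin{proof}
Take $u_e,k_\alpha$ from \eqref{local}, and let $u_v$ be the sum of $k_\beta\circ z_\beta$ over the flags $\beta$ at $v$. Then $\sum\|u_e\|+\sum\|u_v\|\le\|h\|_*$. The error $h'_\alpha=h_\alpha-(u_e-u_v)$ equals $\sum_{\beta\ne\alpha}k_\beta\circ z_\beta$. By \eqref{weak} and \eqref{small},
\[
\|h'\|_*\le\sum_vC_v\tau_v\sum_{\beta\text{ at }v}\|k_\beta\|\le\tfrac12\|h\|_* .
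\]
Iterate and sum the corrections.
\end{proof}

For $f\in H^\infty(X)$ and $g\in A$, we write $f\sim g$ if
\[
\|f-g_e\|_{U_e}\to0\quad\text{and}\quad\|f-g(v)\|_{W_v}\to0 .
\]
We also put $\|g\|_0=\sup\{|g_e(z)|:e\in E,\ |z|\le3/4\}$. The Schwarz lemma in the disc of radius $1/2$ about $p_\alpha$ gives
\begin{equation}\label{schwarz}
\|g_e-g(v)\|_{B_\alpha}\le12r_v\|g\|_0 .
\end{equation}

\begin{proposition}\label{compare}
\begin{enumerate}
\item For each $f\in H^\infty(X)$ there is $g\in A$ such that $f\sim g$, $g(v)=f(\infty_v)$, and every $f|_{U_e}-g_e$ is holomorphic across the unit circle.
\item For each $g\in A$ there is $f\in H^\infty(X)$ such that $f\sim g$, $\|f-g_e\|_{U_e}\le\|g\|_0$ and $\|f\|_{W_v}\le3\|g\|_0$ for all $e,v$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Assume $\|f\|\le1$. Let $f_\alpha\in H^\infty(B_\alpha)$ consist of the positive powers of $z-p_\alpha$ in the Laurent series of $f$ on $R_\alpha$. Its $j$th coefficient has modulus at most $(3r_v)^{-j}$. The function $f-\sum_{\alpha\text{ at }v}f_\alpha\circ z_\alpha$ extends holomorphically from $W_v$ to $\hC$, and so equals $f(\infty_v)$. It follows that $h_\alpha=f-f(\infty_v)-f_\alpha$ satisfies $\|h_\alpha\|_{R_\alpha}\le d_v\tau_v$. Apply \eqref{local}, and put
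\[
g_e=f-u_e\ \text{ on }U_e,\qquad g_e=f(\infty_v)+f_\alpha-k_\alpha\ \text{ on }B_\alpha .
\]
These formulas agree on $R_\alpha$. By \eqref{small}, $\sum_e\|u_e\|\le1/2$, so $\|g_e\|_{\mD}\le3/2$ by the maximum principle. Thus $g\in A$ and $g(v)=f(\infty_v)$. Finally, the maximum principle and \eqref{schwarz} give
\[
\|f-g(v)\|_{W_v}\le\max_{\alpha\text{ at }v}\|f-g(v)\|_{R_\alpha}\le\max_{e\ni v}\|u_e\|+18r_v\to0 .
\]

(2) On $W_v$ put $g_v=g(v)+\sum_{\alpha\text{ at }v}(g_e-g(v))\circ z_\alpha$. By \eqref{weak} and \eqref{schwarz}, the functions $h_\alpha=g_e-g_v$ satisfy $\|h_\alpha\|_{R_\alpha}\le12r_vd_v\tau_v\|g\|_0$. Hence $\|h\|_*\le\|g\|_0/2$, and $\|g_v-g(v)\|_{W_v}\le24r_v\|g\|_0$ by the maximum principle. With $u_e,u_v$ from Lemma~\ref{cousin}, the function $f$ equal to $g_e-u_e$ on $U_e$ and to $g_v-u_v$ on $W_v$ is as required.
\end{proof}

Let $b\in A$ be given by $b_e(z)=z(z-\ell_e)$. Note that $bH^\infty(\mD\times E)\subset A$. Any $f\sim b$ is nonconstant; in particular, $X$ has a Green function.

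\begin{proposition}\label{widom}
$X$ is a regular Parreau--Widom surface.
\end{proposition}

\begin{proof}
Let $G$ be the Green function with pole at the point $1/2$ of some $U_{e_0}$. It tends to $0$ at the unit circle of each $U_e$, and is bounded by a constant $m$ outside a small disc about the pole. For $e\ne e_0$, the inclusion $U_e\subset X$ extends, by means of the maps $z_\alpha^{-1}$, to $\mD\setminus\bigcup_\alpha\{|z-p_\alpha|\le\tau_vr_v\}$. On this domain the maximum principle yields
\[
G\le m\sum_{\alpha=(e,v)}\frac{\log(2/|z-p_\alpha|)}{\log(2/(\tau_vr_v))}.
\]
Thus $\mu_e:=\sup_{U_e}G\le m(\lambda_{e^-}+\lambda_{e^+})$ for $e\ne e_0$. Also, $G\le\max_{e\ni v}\mu_e$ on $W_v$. So $\{G>t\}$ lies in the finite union
\[
X_t=\bigcup_{\mu_e>t}(U_e\cup W_{e^-}\cup W_{e^+}),
\]
and regularity follows. As $\chi(U_e)=-1$ and $\chi(W_v)=2-d_v$, we have $b_1(X_t)\le\sum_{\mu_e>t}n_e$. For a regular value $t$, the complement of the compact bordered surface $\{G\ge t\}$ has no relatively compact component, by the minimum principle. Hence $H_1(\{G>t\})\to H_1(X)$ is injective, and so $b_1(\{G>t\})\le b_1(X_t)$. For large $t$ the set $\{G>t\}$ is a disc. Since $\sum_{e\ne e_0}n_e\mu_e<\infty$ by \eqref{small}, the integral of $b_1(\{G>t\})$ is finite.
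\end{proof}

\section{The corona theorem}

The corona theorem for $X$ means that for every $f\in H^\infty(X)^m$ with $|f|\ge\delta>0$, the equation $f\cdot h=1$ has a solution $h\in H^\infty(X)^m$. On $\mD$ there is a solution whose norm is bounded in terms of $m$, $\delta$ and $\|f\|$ only \cite{Car}. The corona theorem also holds on domains bounded by finitely many disjoint circles \cite{Sto}, and so on each piece of $X$.

Local solutions are patched in the usual way. If $h,h'$ are two solutions, viewed as columns, then
\begin{equation}\label{koszul}
h-h'=Tf,\qquad T=h\,h'^{\,t}-h'h^t .
\end{equation}
If $T=u-u'$ with antisymmetric matrices $u,u'$, then $h-uf=h'-u'f$ is again a solution.

\begin{theorem}\label{corona}
The evaluation map is a homeomorphism of $X$ onto an open dense subset of $M$.
\end{theorem}

\begin{proof}
Let $f\in H^\infty(X)^m$ satisfy $|f|\ge\delta>0$, and take $g\in A^m$ from Proposition~\ref{compare}(1). Then $|g(v)|\ge\delta$, so the function
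\[
a(v)=\overline{g(v)}/|g(v)|^2
\]
is Lipschitz on $V$. By \eqref{schwarz} and the relation $f\sim g$, we have $|g_e|\ge\delta/2$ on $\mD$ for all but finitely many $e$. For these $e$, Carleson's theorem gives uniformly bounded $y_e\in H^\infty(\mD)^m$ with $g_e\cdot y_e=1$. Put $y_e=0$ for the other edges, and define
\[
k_e=(La)_e+\bigl(1-g_e\cdot(La)_e\bigr)y_e .
\]
The second term vanishes at both points $p_\alpha$. Hence $k\in A^m$ and $k(v)=a(v)$. Moreover, $g_e\cdot k_e=1$ for all but finitely many $e$.

Choose $\tilde h\in H^\infty(X)^m$ with $\tilde h\sim k$. Then $|f\cdot\tilde h-1|\le1/2$ on all but finitely many pieces, and on these $\tilde h/(f\cdot\tilde h)$ is a uniformly bounded solution. On each remaining piece choose any bounded solution. The matrices $T$ of \eqref{koszul} vanish on all but finitely many $R_\alpha$. Lemma~\ref{cousin}, applied to their entries above the diagonal, therefore patches the local solutions to a bounded solution on $X$. So the image of $X$ is dense in $M$.

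Now fix $x\in X$. Choose a flag $\alpha$ with $x\in U_e\cup W_v$ and $x\notin\overline{R_\beta}$ for all $\beta\ne\alpha$. The function $\zeta$ equal to $z$ on $U_e$ and to $z_\alpha$ on $W_v$ is univalent. Take $1/(\zeta-\zeta(x))$ on these two pieces and $0$ on the others, and remove the finitely many bounded discrepancies by Lemma~\ref{cousin}. We obtain a meromorphic function $\pi_x$ with a simple pole at $x$, bounded outside each neighbourhood of $x$.

Let $f\in H^\infty(X)$ be nonconstant, and let $n$ be the order of the zero of $f-f(x)$ at $x$. Then $\varphi=(f-f(x))\pi_x^n$ belongs to $H^\infty(X)$, and $\varphi(x)\ne0$. Outside any neighbourhood $Y$ of $x$ we have $|\varphi|\le C_Y|f-f(x)|$. This inequality persists on the closure of the image of $X\setminus Y$ in $M$, and it fails at $x$. Hence the evaluation map is a topological embedding. Its image, being locally compact and dense, is open.
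\end{proof}

\section{The maximal ideal space}

By Proposition~\ref{compare}(1), the function $v\mapsto f(\infty_v)$ is Lipschitz for each $f\in H^\infty(X)$. So every $x\in K$ defines a character $f\mapsto\lim_{v\to x}f(\infty_v)$, which lies in $M\setminus X$. The resulting homomorphism $H^\infty(X)\to\Lip(K)$ is onto: given $\varphi\in\Lip(K)$, put $a(x,2^{-n})=\varphi(x)$ and take $f\sim La$. Thus we may regard $K$ as a compact subset of $M\setminus X$.

Let $W_v^0\subset W_v$ be the compact set where $|z_\alpha-p_\alpha|\le2r_v$ for all flags at $v$. These sets are disjoint and form a locally finite family in $X$. The oscillation of each $f\in H^\infty(X)$ on $W_v$ tends to $0$. Hence the closure of $\bigcup W_v^0$ in $M$ is
\[
Z=K\cup\bigcup_vW_v^0 .
\]

We compare $M$ with $N=M(H^\infty(\mD\times E))$. By Carleson's theorem, $\mD\times E$ is dense in $N$. By a theorem of Brudnyi \cite[Theorem~2.1]{Bru}, which rests on \cite{Sua},
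\begin{equation}\label{N}
\dim N=2,\qquad H^2(N)=0 .
\end{equation}
The inclusion $\ell^\infty(E)\subset H^\infty(\mD\times E)$ gives a projection $N\to\beta E$; put $E^*=\beta E\setminus E$. The subset $\{|z|<1\}$ of $N$ is $\mD\times\beta E$, because $(\psi_e-\psi_e(z_0))_e$ is divisible by $z-z_0$ when $|z_0|<1$. Let $B^0_\alpha=\{|z-p_\alpha|\le2r_v\}\times\{e\}$. As $\ell_e\to0$, the closure of the union of these discs in $N$ is
\[
N_0=(\{0\}\times E^*)\cup\bigcup_\alpha B_\alpha^0 .
\]

\begin{proposition}\label{structure}
$M\setminus Z$ is homeomorphic to $N\setminus N_0$.
\end{proposition}

\begin{proof}
The set $O=X\setminus\bigcup W_v^0$ is naturally identified with $(\mD\times E)\setminus N_0$. Let $\overline O$ be its closure in $N$, so that $N=\overline O\cup N_0$. By Proposition~\ref{compare}(1), each $f\in H^\infty(X)$ has the form $g+(u_e)_e$ on $O$, where $g\in A$, the $u_e$ are continuous up to the boundary, and $\|u_e\|\to0$. Hence $f|_O$ extends continuously to $\overline O$, and the inclusion $O\subset X$ extends to a continuous map $\Phi:\overline O\to M$. Clearly,
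\begin{equation}\label{infty}
f\circ\Phi=g\ \text{ at the points over }E^*,\ \text{ whenever }f\sim g .
\end{equation}
By Theorem~\ref{corona}, $M=\Phi(\overline O)\cup Z$. By the same theorem, $\Phi$ maps $\overline O\cap(\mD\times E)$ injectively into $X$, and the rest of $\overline O$ into $M\setminus X$. It maps the boundary of $B_\alpha^0$ into $W_v^0$. By \eqref{infty}, it maps $(0,\omega)$, $\omega\in E^*$, to $\lim_{e\to\omega}e^-\in K$. Thus $\Phi(\overline O\cap N_0)\subset Z$.

We claim that if $\xi\in N\setminus N_0$, $\eta\in\overline O$ and $\eta\ne\xi$, then $\Phi(\xi)\notin Z\cup\{\Phi(\eta)\}$. For $\xi\in O$ this has just been shown. Otherwise $b(\xi)\ne0$, and we can choose $\psi\in H^\infty(\mD\times E)$ with $(b\psi)(\xi)=1$ and $\psi(\eta)=0$. There are two cases.

Suppose $|z(\xi)|=1$. For large $n$, the element $g=z^nb\psi\in A$ satisfies $\|g\|_0<1/6$. The function $f$ from Proposition~\ref{compare}(2) has modulus greater than $1/2$ at $\Phi(\xi)$, and less than $1/2$ on $Z\cup\{\Phi(\eta)\}$.

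Suppose $\xi\in(\mD\setminus\{0\})\times E^*$, and take $f\sim b\psi$. Then $f(\Phi(\xi))=1$ and $f=0$ on $K$. Since $\Phi(\xi)\notin X$, we get $\Phi(\xi)\notin Z$. If $\eta$ lies over $E^*$, then $f(\Phi(\eta))=0$. If not, then either $\Phi(\eta)\in X$, or $|z(\eta)|=1$ and the first case applies with $\xi$ and $\eta$ interchanged. This proves the claim.

So $\Phi^{-1}(M\setminus Z)=N\setminus N_0$, and $\Phi$ maps this set bijectively onto $M\setminus Z$. As $\Phi$ is a closed map, this bijection is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of Proposition~\ref{widom}, Theorem~\ref{corona} and the beginning of this section, only (3) and (4) remain.

If $F$ is closed in a compact Hausdorff space $Y$, and if $F$ and all compact subsets of $Y\setminus F$ have dimension at most $n$, then $\dim Y\le n$ \cite[Theorem~9-11]{Nag}. Let $Y\subset M\setminus K$ be compact. Then $Y\cap Z$ is a compact subset of the surface $X$, while compact subsets of $Y\setminus Z$ embed in $N$. So $\dim Y\le2$ by \eqref{N}. Applying the same fact to $K\subset M$, we obtain $\dim M\le\max\{2,\dim K\}$. The reverse inequality holds because $M$ contains $K$ and a closed disc.

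The components of $N_0$ are points and closed discs. A cohomology class of positive degree on $N_0$ vanishes on each component, hence on a clopen neighbourhood of each component, and so is zero. For $n\ge2$, the exact sequence
\[
H^{n-1}(N_0)\to H^n_c(N\setminus N_0)\to H^n(N),
\]
together with \eqref{N} and Proposition~\ref{structure}, gives $H_c^n(M\setminus Z)=0$. Also $H^n_c(Z\setminus K)=\bigoplus_vH^n(W_v^0)=0$, since each $W_v^0$ is a connected surface with nonempty boundary. From the exact sequence
\[
H^n_c(M\setminus Z)\to H^n_c(M\setminus K)\to H^n_c(Z\setminus K)
\]
we get $H^n(M,K)=H_c^n(M\setminus K)=0$ for all $n\ge2$. This proves (3).

By Lemma~\ref{bundles} of the Appendix, restriction from $M$ to $K$ is a bijection on isomorphism classes of complex vector bundles of rank $r$. The Novodvorskii--Taylor theorem, applied to $H^\infty(X)$ and to $C(K)$, now gives (4).
\end{proof}

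\begin{proof}[Proof of Corollary~\ref{cor}]
The space $K=M(B)$ is metrisable, and is connected by the Shilov idempotent theorem. Take $X$ from Theorem~\ref{main}. The space $M$ is connected too, so all the modules in question have constant rank. Extension of scalars along $H^\infty(X)\to C(K)$ and along $B\to C(K)$ respects direct sums and tensor products, and in both cases is bijective on isomorphism classes.
\end{proof}

\section{Examples}

In each example $X$ is the surface given by Theorem~\ref{main}, so it satisfies the corona theorem.

\begin{example}
Let $K=S^5\subset\mC^3$. The complex tangent bundle $\mathcal E$ of $S^5$ has rank $2$, and its sum with a trivial line bundle is trivial. The bundle $\mathcal E$ is not trivial: otherwise $SU(3)$ would be homeomorphic to $S^5\times SU(2)$, whereas $\pi_4(SU(3))=0\ne\pi_4(SU(2))$. Hence $H^\infty(X)$ is not Hermite. More precisely, some unimodular row $(f_1,f_2,f_3)$ is not a row of any matrix in $GL_3(H^\infty(X))$.
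\end{example}

\begin{example}
Write a countable abelian group $\Gamma$ as $F_0/F_1$, with $F_1\subset F_0$ countable free abelian groups. Let $K$ be the mapping cone of the dual map of compact metrisable tori $\widehat F_0\to\widehat F_1$. Since $H^*(\widehat F_i)=\Lambda^*F_i$, there is an exact sequence
\[
F_1\to F_0\to H^2(K)\to\Lambda^2F_1\to\Lambda^2F_0 ,
\]
whose last map is injective. Hence the Picard group of $H^\infty(X)$, which is $H^2(M)$, is isomorphic to $\Gamma$.
\end{example}

\begin{example}
Let $K$ be the closed unit ball of $\mC^n$. Then $H^\infty(X)$ is projective free and $\dim M=2n$. Its Bass stable rank is $n+1$. Indeed, the stable rank of a commutative unital complex Banach algebra $B$ is at most $\lfloor\frac12\dim M(B)\rfloor+1$ \cite{CS}. In the quotient $\Lip(K)$, the unimodular row $(z_1,\dots,z_n,1-|z|^2)$ is not reducible, since any map $z+(1-|z|^2)c(z)$ with $c$ continuous has a zero. Taking for $K$ the Hilbert cube in $\ell^2$, which contains balls of all finite dimensions, we get a projective free algebra $H^\infty(X)$ of infinite stable rank.
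\end{example}

\section{Plane domains}

The notation of this section is independent of \S\S2--5. Constants $C$, and those implied by $O(\cdot)$, do not depend on $n,j,k$.

\subsection{Perforated spheres}
For $n\ge8$, divide $Q=[0,1]^2\subset\mC$ into $n^2$ equal closed squares $Q_j$ with centres $a_j$. Put
\[
w_j=\frac{n^{-2}}{z-a_j},\qquad \Omega_n=\{z\in\hC:|w_j|<1\text{ for all }j\},\qquad
\Gamma_n=\hC\setminus\bigcup_j\operatorname{int}Q_j ,
\]
and $\varepsilon_n=(\log n)/n$.

Let $\mathcal A$ consist of the functions $F\in C(\hC)$ whose distributional derivative $\db F$ on $\mC$ is a bounded function vanishing off $Q$, with norm $\|F\|+\|\db F\|$. The Leibniz rule holds in $\mathcal A$, which is an algebra containing the inverses of its zero-free elements. We have
\[
F(z)=F(\infty)+\frac1\pi\int_Q\frac{\db F(\xi)}{z-\xi}\,dA(\xi).
\]
So the unit ball of $\mathcal A$ has modulus of continuity $O(t\log(1/t))$ and is equicontinuous on $\hC$. Put $\nu_j(F)=\frac{n^2}{\pi}\int_{Q_j}\db F\,dA$.

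A \emph{datum} of size $L$ consists of $F\in\mathcal A$ and $g_j\in H^\infty(\mD)$, all of norm at most $L$, such that $g_j(0)=F(a_j)$ and $g_j'(0)=\nu_j(F)$. It determines the function
\[
f=F(\infty)+\sum_j\bigl(g_j(w_j)-g_j(0)\bigr)\in H^\infty(\Omega_n).
\]

\begin{lemma}\label{datum}
For a datum of size $L$,
\[
|f-F|\le CL\varepsilon_n\ \text{ on }\Gamma_n,\qquad |f-g_j(w_j)|\le CL\varepsilon_n\ \text{ on }Q_j\cap\Omega_n .
\]
Every $f\in H^\infty(\Omega_n)$ is determined by a datum of size $C\|f\|$.
\end{lemma}

\begin{proof}
Let $F_i$ be the contribution of $Q_i$ to the integral above. For $z\notin\operatorname{int}Q_i$, both $F_i$ and $g_i(w_i)-g_i(0)$ equal $\nu_i(F)w_i+O(Ln^{-3}|z-a_i|^{-2})$. The sum of $|z-a_i|^{-2}$ over such $i$ is $O(n^2\log n)$. This gives the first estimate. The second follows as well, because $|F_j|\le CL/n$ and $|F-F(a_j)|\le CL\varepsilon_n$ on $Q_j$.

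Given $f$, let $f_j(w_j)$, with $f_j(0)=0$, be the principal part of $f$ in the annulus $n^{-2}<|z-a_j|<1/(2n)$. Then $\|f_j\|_{\mD}\le C\|f\|$ and $f=f(\infty)+\sum f_j(w_j)$. Define $F$ by $F(\infty)=f(\infty)$ and $\db F=\pi f_j'(0)$ on $Q_j$, and put $g_j=F(a_j)+f_j$.
\end{proof}

\begin{lemma}\label{uniform}
Given $m$ and $\delta>0$, there are $n_0$ and $C$ with the following property. If $n\ge n_0$, $f\in H^\infty(\Omega_n)^m$ and $\delta\le|f|\le1$, then $f\cdot h=1$ for some $h\in H^\infty(\Omega_n)^m$ with $\|h\|\le C$.
\end{lemma}

\begin{proof}
Let $(F,(g_j))$ be a vector-valued datum for $f$ of bounded size. For large $n$, Lemma~\ref{datum} and equicontinuity give $|F|\ge\delta/2$ on $\hC$. Also $|g_j(w)|\ge\delta/3$ on $\mD$: for $|w|\ge2/n$ this follows from Lemma~\ref{datum}, and for $|w|<2/n$ from $g_j(w)=F(a_j)+O(1/n)$.

We first find $H\in\mathcal A^m$ of bounded norm with $F\cdot H=1$. The functions $F$ that occur lie in a compact subset $\mathcal F$ of $C(\hC)^m$, whose elements are zero-free and holomorphic off $Q$. Let $F_0\in\mathcal F$. On the closed Jordan domain $J=\hC\setminus\operatorname{int}Q$, the B\'ezout equation for $F_0$ has a solution in the disc algebra of $J$. By Mergelyan's theorem, there is a rational $H_1$ with $|F_0\cdot H_1-1|<1/4$ near $J$. Combine $H_1$, by a cut-off function, with a smooth approximation to $\overline{F_0}/|F_0|^2$. This gives $H_0\in\mathcal A^m$ with $|F_0\cdot H_0-1|<1/4$ on $\hC$. By compactness, each $F\in\mathcal F$ satisfies $|F\cdot H_0-1|<1/2$ for one of finitely many such $H_0$. Take $H=H_0/(F\cdot H_0)$.

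Put $l_j(w)=H(a_j)+\nu_j(H)w$. Then $g_j\cdot l_j=1+\theta_jw+O(w^2)$, where
\[
\theta_j=\nu_j(F)\cdot H(a_j)+F(a_j)\cdot\nu_j(H).
\]
Averaging the identity $\db F\cdot H+F\cdot\db H=0$ over $Q_j$ gives $\theta_j=O(\varepsilon_n)$. Let $y_j$ be uniformly bounded solutions of $g_j\cdot y_j=1$ on $\mD$, and put
\[
h_j=l_j+(1+\theta_jw-g_j\cdot l_j)\,y_j .
\]
Then $(H,(h_j))$ is a datum of bounded size, and $g_j\cdot h_j=1+\theta_jw$. By Lemma~\ref{datum}, the function $\tilde h$ which it determines is uniformly bounded and satisfies $f\cdot\tilde h=1+O(\varepsilon_n)$. Take $h=\tilde h/(f\cdot\tilde h)$.
\end{proof}

Fix a smooth map $P$ of degree one from $\hC$ to the sphere of rank one orthogonal projections of $\mC^2$, equal to a constant $P_0$ off $Q$. Its range bundle has no zero-free continuous section.

\begin{lemma}\label{idem}
There are uniformly bounded $2\times2$ matrices $p_n$ over $H^\infty(\Omega_n)$ such that $p_n(\infty)=P_0$, $\|p_n^2-p_n\|=O(\varepsilon_n)$ and $\|p_n-P\|_{\Gamma_n}=O(\varepsilon_n)$.
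\end{lemma}

\begin{proof}
Put $Y_j=\pi^{-1}\db P(a_j)$ and $T_j=[Y_j,P(a_j)]$. Differentiating $P^2=P$ shows that $[T_j,P(a_j)]=Y_j$. Hence $P$ and
\[
g_j(w)=e^{wT_j}P(a_j)e^{-wT_j}+(\nu_j(P)-Y_j)w
\]
form a datum. The first term is idempotent and the second is $O(1/n)$. Apply Lemma~\ref{datum}.
\end{proof}

\subsection{Proof of Theorem~\ref{plane}(1)}
For $k\ge1$ put $n_k=2^{k+2}$, $\phi_k(z)=2^{2k+4}(z-2^{-k})$ and $V_k=\{|z-2^{-k}|<2^{-k-2}\}$. Define
\[
\Omega=\{z\in\mD\setminus\{0\}:\phi_k(z)\in\Omega_{n_k}\text{ for all }k\}.
\]
The $n^2$ holes of $\Omega_n$ lie in disjoint concentric discs of radius $1/(3n)$, and the ratio of the radii is $3/n$. So $\Omega$ is a $\mathscr B_p$-domain for all $p>2$.

If $f_k\in H^\infty(\Omega_{n_k})$ and $f_k(\infty)=0$, then $|f_k\circ\phi_k|\le2^{-k-1}\|f_k\|$ off $V_k$, by the Schwarz lemma. Hence every bounded sequence of such functions, together with $f_0\in H^\infty(\mD)$, defines
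\[
f=f_0+\sum_{k\ge1}f_k\circ\phi_k\in H^\infty(\Omega).
\]
Taking principal parts in the annuli $2<|\phi_k|<8$, we see that every $f\in H^\infty(\Omega)$ has this form. Let $f(0)$ be the sum of the series at $0$, and put $f^{(k)}=f(0)+f_k$. By dominated convergence,
\begin{equation}\label{zero}
\|f-f^{(k)}\circ\phi_k\|_{V_k\cap\Omega}\to0,\qquad
f(z)\to f(0)\ \text{ as }z\to0\text{ outside }\textstyle\bigcup V_k .
\end{equation}

Let $f\in H^\infty(\Omega)^m$ satisfy $|f|\ge\delta>0$. By \eqref{zero}, $|f(0)|\ge\delta$, and $|f^{(k)}|\ge\delta/2$ on $\Omega_{n_k}$ for large $k$. For large $k$, Lemma~\ref{uniform} gives uniformly bounded $y_k$ with $f^{(k)}\cdot y_k=1$. Put $a=\overline{f(0)}/|f(0)|^2$. Let $h_k=-(f_k\cdot a)y_k$ for these $k$ and $h_k=0$ for the other $k\ge1$, and choose the constant $h_0$ so that $h(0)=a$. Then $f^{(k)}\cdot h^{(k)}=1$ for large $k$, so $f\cdot h\to1$ as $z\to0$ in $\Omega$. Thus for some $k$ the B\'ezout equation has a bounded solution on $\Omega\cap\{|z|<\frac34 2^{-k}\}$. It also has one on the finitely connected domain $\Omega\cap\{|z|>\frac58 2^{-k}\}$. These sets meet in a round annulus, and Laurent decomposition of the matrix $T$ in \eqref{koszul} patches the two solutions. So $\Omega$ satisfies the corona theorem.

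Next, put $p=P_0+\sum_{k\ge k_0}(p_{n_k}-P_0)\circ\phi_k$. Up to an error $O(2^{-k_0})$, it equals $p_{n_k}\circ\phi_k$ on $V_k\cap\Omega$ for $k\ge k_0$, and $P_0$ elsewhere. Hence $\|p^2-p\|\to0$ as $k_0\to\infty$. For large $k_0$, the holomorphic functional calculus gives an idempotent $q$ over $H^\infty(\Omega)$ with
\[
|q\circ\phi_k^{-1}-P|\le1/2\quad\text{on }\Sigma_k:=\Gamma_{n_k}\cap\phi_k(V_k),\quad k\ge k_0 .
\]
In particular, $q$ has rank one. Suppose that its range is a free module. Then there is $s\in H^\infty(\Omega)^2$ with $qs=s$ and $|s|\ge\delta>0$, and so $|P(s\circ\phi_k^{-1})|\ge\delta/2$ on $\Sigma_k$. Lemma~\ref{datum}, applied to $s^{(k)}$, and \eqref{zero} give a bounded sequence $S_k\in\mathcal A^2$ with $\|S_k-s\circ\phi_k^{-1}\|_{\Sigma_k}\to0$. The functions $PS_k$ are equicontinuous on $\hC$, and the sets $\Sigma_k$ converge to $\hC$ in the Hausdorff metric. Hence $PS_k$ has no zeros for large $k$. This contradicts the choice of $P$. \qed

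\subsection{Proof of Theorem~\ref{plane}(2)}
Let $q$ be an $m\times m$ idempotent of rank $r\ge1$ over $H^\infty(\Omega)$. By a \emph{frame} we mean a bounded holomorphic $m\times r$ matrix $s$ with $qs=s$ and $s^*s\ge cI$ for some $c>0$. Put $s^\dagger=(s^*s)^{-1}s^*$. For a frame, $s^\dagger q$ is bounded and holomorphic. Thus the range of $q$ is free exactly when there is a frame on $\Omega$.

It suffices to find a frame on $\Omega\cap\rho\mD$ for some $\rho>0$. Indeed, take a smoothly bounded annulus, relatively compact in $\Omega\cap\rho\mD$, which surrounds $0$. The part of $\Omega$ outside its inner boundary is finitely connected, so its algebra $H^\infty$ is projective free \cite[Theorem~1.5]{BS09} and it carries a frame. The transition matrix on the annulus defines a holomorphic vector bundle over $\mC$. This bundle is trivial, and a trivialisation patches the two frames.

Let $a_j$ be the centre of $D_j$, let $R_j$ and $\epsilon_jR_j$ be the radii of $D_j$ and $\Delta_j$, and put $w_j=\epsilon_jR_j/(z-a_j)$. Concentric dilates of $D_j$ are denoted by $cD_j$. We work near $0$, and so consider only large $j$.

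\smallskip
\emph{Step 1: frames near the holes.} On $\operatorname{int}D_j\setminus\Delta_j$ write $q=q_j^++q_j^-(w_j)$, where $q_j^+$ and $q_j^-$ are uniformly bounded and holomorphic in $\operatorname{int}D_j$ and $\mD$, and $q_j^-(0)=0$. Let $\chi_j$ be a smooth cut-off supported in $\operatorname{int}D_j$, equal to $1$ on $\frac12D_j$, with $|d\chi_j|\le C/R_j$. The function $\tilde q=q-\sum\chi_jq_j^-(w_j)$ is bounded and extends smoothly across the holes. We have $|\db\tilde q|\le C\epsilon_j/R_j$ on $D_j$, and $\db\tilde q=0$ elsewhere; the point $0$ contributes nothing since $\tilde q$ is bounded. By hypothesis $\db\tilde q\in L^2$, so $\tilde q\in W^{1,2}$ near $0$. Therefore the numbers
\[
\eta_j=\epsilon_j+\|d\tilde q\|_{L^2(D_j)}
\]
are square summable, and $q_j^+=q_j^+(a_j)+O(\eta_j)$ on $\frac13D_j$.

By the maximum principle, $q_j^+(a_j)+q_j^-$ is idempotent on $\mD$ up to $O(\eta_j)$. So it is within $O(\eta_j)$ of a rank $r$ idempotent over $H^\infty(\mD)$. Together these form an idempotent over $H^\infty(\mD\times\mN)$. Its range is free, by \eqref{N}, Lemma~\ref{bundles} with $K=\emptyset$, and the Novodvorskii--Taylor theorem. We obtain frames $\sigma_j(w)$ for these idempotents, with uniform bounds. Multiplying on the right by a constant matrix and by a matrix $e^{wT}$, we arrange that $\gamma_j:=\sigma_j(0)$ satisfies $\gamma_j^*\sigma_j(w)=I+O(w^2)$.

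On $A_j=\operatorname{int}\frac13D_j\setminus\Delta_j$ we have $q\sigma_j(w_j)=\sigma_j(w_j)+O(\eta_j)$. Decompose $\gamma_j^*(q-I)\sigma_j(w_j)=e_j^++e_j^-(w_j)$ as above, with $e_j^\pm=O(\eta_j)$ and $e_j^-(0)=0$. Then $s_j=q\sigma_j(w_j)(I+e_j^+)^{-1}$ is a frame for $q$ on $A_j$, with uniform bounds, and
\begin{equation}\label{ring}
s_j-\gamma_j=O(\eta_j),\qquad\gamma_j^*(s_j-\gamma_j)=O(\eta_j^2)\qquad\text{on }A_j\setminus\tfrac16D_j .
\end{equation}

\emph{Step 2: filling the holes.} Let $\theta_j$ be smooth, equal to $0$ on $\frac15D_j$ and to $1$ off $\frac14D_j$, with $|d\theta_j|\le C/R_j$. Put $\tilde s_j=\gamma_j+\theta_j(s_j-\gamma_j)$. Let $\Pi$ be the orthogonal projection onto the range of $\tilde s_j$ in $\operatorname{int}\frac13D_j$, and onto the range of $q$ off $\bigcup\frac14D_j$. On $\frac14D_j$ we have $|d\Pi|\le C\eta_j/R_j$. Elsewhere $|d\Pi|\le C|dq|\le C|d\tilde q|+C\sum_j\epsilon_jR_j^{-1}1_{D_j}$. So $\Pi\in W^{1,2}$ near $0$.

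Put $B=\Pi(\db\tilde s_j)\tilde s_j^\dagger$ on $\frac14D_j$, and $B=0$ elsewhere. Since $\Pi=\gamma_j\gamma_j^*+O(\eta_j)$ on $\frac14D_j$, \eqref{ring} gives $|B|\le C\eta_j^2/R_j$ there. Hence
\begin{equation}\label{kato}
\sup_z\int_{\rho\mD}\frac{|B(\xi)|}{|z-\xi|}\,dA(\xi)\le C\sum_{D_j\cap\rho\mD\ne\emptyset}\eta_j^2\to0\qquad\text{as }\rho\to0 .
\end{equation}

\emph{Step 3: the frame.} For small $\rho$, Lemma~\ref{wente} gives a matrix $s\in W^{1,2}(\rho\mD)$ with $\Pi s=s$, $\Pi\db s=0$ and $|s^*s-I|\le1/2$. By \eqref{kato}, for small $\rho$ the equation
\[
G(z)=I+\frac1\pi\int_{\rho\mD}\frac{(s^\dagger BsG)(\xi)}{z-\xi}\,dA(\xi)
\]
has a solution with $\|G-I\|\le1/2$. Then $t=sG$ satisfies $\Pi\db t=Bt$ away from $0$. Off $\bigcup\frac14D_j$ we have $t=qt$, so $\db t$ lies in the range of $\Pi$, and therefore $\db t=0$. In $\rho\mD\cap\operatorname{int}\frac13D_j$ write $t=\tilde s_jc_j$; the equation becomes $\db c_j=0$. Replacing $t$ by $s_jc_j$ on each $A_j\cap\rho\mD$, we obtain a frame on $\Omega\cap\rho\mD$. \qed

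\begin{remark}
The module in Theorem~\ref{plane}(1) has rank one, and so is not stably free. Our methods do not decide whether the corona theorem implies Hermiteness for plane domains.
\end{remark}

\section{Appendix}

\begin{lemma}\label{bundles}
Let $K$ be a closed subset of a compact Hausdorff space $M$. Suppose that $H^2(M,K)=0$ and that all compact subsets of $M\setminus K$ have dimension at most $2$. Then for each $r\ge1$, restriction is a bijection between isomorphism classes of rank $r$ complex vector bundles over $M$ and over $K$.
\end{lemma}

\begin{proof}
We use the following standard fact. A continuous map from a closed subset of a compact Hausdorff space of dimension at most $2$ into a simply connected manifold extends to the whole space. (Up to homotopy, the map factors through a subcomplex of a two-dimensional nerve, and it extends over that nerve.) Now consider a fibre bundle over $M$ whose fibre is a simply connected manifold. Any section over a closed neighbourhood of $K$ extends to $M$: cover the rest of $M$ by finitely many compact subsets of $M\setminus K$ over which the bundle is trivial, and extend over them in turn.

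A rank $r$ bundle over $K$ is induced by a map into a complex Grassmannian. This map extends to a neighbourhood of $K$, and hence to $M$. So restriction is surjective.

Let $\mathcal E,\mathcal E'$ be rank $r$ bundles over $M$, and let $\varphi$ be an isomorphism between them over $K$. Extend it to an isomorphism near $K$. Since $H^2(M,K)=0$, the section $\det\varphi|_K$ of the line bundle $\operatorname{Hom}(\det\mathcal E,\det\mathcal E')$ extends to a zero-free section $\delta$ over $M$. Multiplying $\varphi$ by $(\delta/\det\varphi)^{1/r}$, we may assume that $\det\varphi=\delta$ near $K$. The isomorphisms with determinant $\delta$ form a bundle with simply connected fibre $SL_r(\mC)$. Hence $\varphi|_K$ extends to $M$, and restriction is injective.
\end{proof}

The next lemma is of the type used by H\'elein for harmonic maps \cite[Chap.~4]{Hel}. Its proof rests on Wente's inequality \cite[Theorem~3.1.2]{Hel}: if $\Delta u\,dA=da\wedge db$ in a disc and $u=0$ on the boundary, then $\|u\|_{L^\infty}+\|du\|_{L^2}\le C\|da\|_{L^2}\|db\|_{L^2}$.

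\begin{lemma}\label{wente}
For each $m$ there is $\kappa>0$ with the following property. Let $\Pi$ be a $W^{1,2}$ map from a disc to the rank $r$ orthogonal projections of $\mC^m$, with $\|d\Pi\|_{L^2}<\kappa$. Then there is an $m\times r$ matrix $s\in W^{1,2}$ such that $\Pi s=s$, $\Pi\db s=0$ and $|s^*s-I|\le1/2$ almost everywhere.
\end{lemma}

\begin{proof}
By scaling, we may assume that the disc is $\mD$. We shall also obtain $\|ds\|_{L^2}\le C\kappa$. In dimension two, smooth maps into a compact manifold are dense among the $W^{1,2}$ maps \cite[\S4]{SU}. So by weak compactness we may assume that $\Pi$ is smooth near $\overline\mD$.

The operator $\Pi\db$ defines a holomorphic structure on the range bundle of $\Pi$. Let $t$ be a holomorphic basis of this bundle near $\overline\mD$. For $0\le\lambda\le1$ put $t_\lambda(z)=t(\lambda z)$ and $\Pi_\lambda(z)=\Pi(\lambda z)$. Every smooth loop in $GL_r(\mC)$ is uniquely the product of a based unitary loop and a loop extending to an invertible holomorphic matrix on $\mD$, and the factors depend continuously on the loop in the $C^\infty$ topology \cite[Theorem~8.1.1]{PS}. Let $g_\lambda$ be the second factor of $(t_\lambda^*t_\lambda)^{1/2}|_{\partial\mD}$. Put $s=t_\lambda g_\lambda^{-1}$ and $H=s^*s$. Then $\Pi_\lambda s=s$, $\Pi_\lambda\db s=0$, and $H=I$ on $\partial\mD$. The quantity $x(\lambda)=\|ds\|_{L^2}$ is continuous in $\lambda$, and $x(0)=0$.

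From $s^*\db s=0$ we get, in terms of differential forms, $\partial H=s^*ds$, and hence $\db\partial H=ds^*\wedge ds$. By Wente's inequality,
\[
\|H-I\|_{L^\infty}+\|dH\|_{L^2}\le C_1x^2 .
\]
As long as $C_1x^2\le1/2$, the identity $ds=(d\Pi_\lambda)s+sH^{-1}\partial H$ gives $x\le C_2(\kappa+x^2)$. For small $\kappa$ this excludes the value $x=2C_2\kappa$. By continuity $x(1)<2C_2\kappa$, and the matrix $s$ for $\lambda=1$ is as required.
\end{proof}

\end{document}
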